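\documentclass[twoside]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Construction of Martingale and Pathwise Solutions\\
for an Abstract Fluids Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Debussche,
Glatt-Holtz and Temam on local martingale solutions and maximal pathwise
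solutions of an abstract stochastic fluids model, which includes the $3D$
primitive equations. The quadratic term is dealt with once, in a
deterministic proposition: after a cut-off at an arbitrarily high level, the
solution is a globally Lipschitz function of the solution of the linear
equation. Pathwise solutions and their blow-up criterion then follow as they
do for ordinary stochastic differential equations. Martingale solutions
follow from a delay scheme and Prokhorov's theorem. Only second moments are
used, and several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\section{Introduction}

This article is concerned with the local theory of the stochastic evolution
equation
\begin{equation}\label{eq:main}
  dU+(AU+B(U,U)+F(U))\,dt=\sigma(U)\,dW,\qquad U(0)=U_0,
\end{equation}
where $A$ is a positive self-adjoint operator, $B$ is bilinear, and $F$ and
$\sigma$ are of lower order. The main examples are the three dimensional
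primitive equations and Navier--Stokes equations. Debussche, Glatt-Holtz and
Temam \cite[Theorem 2.1]{DGT} proved that \eqref{eq:main} has a local
martingale solution when $F$ and $\sigma$ are continuous with linear growth,
and a unique maximal pathwise solution when they are Lipschitz. Our purpose
is to give a simpler proof of both statements.

The proof in \cite{DGT} starts from higher moment estimates for a Galerkin
scheme. It continues with compactness in fractional Sobolev spaces,
Skorokhod's representation theorem and a term by term passage to the limit.
Pathwise solutions are then obtained from a stochastic Gronwall lemma and the
criterion of Gy\"ongy and Krylov \cite{GK}, while general initial data and
the extension to a maximal solution are referred to other works, such as
\cite{GZ}.

For Lipschitz coefficients there is a more direct route, by a cut-off and a
fixed point; see e.g.\ \cite{dBD,BM,BHR}. If the nonlinearity is subcritical,
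the cut-off equation gives a contraction for short times whatever the level
of the cut-off, and the maximal solution is found by letting the level grow.
The bound \eqref{eq:B} assumed for $B$ is critical, and no power of time is
gained. The closest treatment of this situation is the theory of Agresti and
Veraar \cite{AV1,AV2,AVvar}, in the streamlined forms of \cite{AVsurvey} and
of Bechtel, Germ and Veraar \cite{BGV}; see also \cite{PYZ}. There the
contraction comes from a \emph{small} cut-off level. It produces a local
solution, which is next extended to a maximal one, and the blow-up criterion
needs a further argument. That theory reaches much further than we do, for
instance to noise depending on the gradient. It assumes locally Lipschitz
coefficients, and so it does not give the martingale solutions of \cite{DGT}.
Stochastic versions of Schauder's theorem \cite{Pon,HKT} are designed for
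continuous coefficients, but they have substantial proofs of their own.

Our observation is that, despite criticality, the cut-off equation can be
solved directly at \emph{every} level. The elementary estimate which shows
that the deterministic cut-off problem has at most one solution also shows,
by the method of continuity, that it has one
(Proposition~\ref{prop:det}). After this, $B$ never has to be estimated in
expectation or passed to a limit. The pathwise theory takes one contraction
and one use of the ordinary Gronwall lemma. No restart at stopping times, no
localization of the initial datum and no separate proof of the blow-up
criterion are needed. The martingale theory takes one tightness estimate and
one limit of bounded continuous functions. Beyond the basic properties of the
It\^o integral, we use only the contraction principle, Gronwall's lemma, and
Prokhorov's theorem with the elementary facts on convergence in law
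\cite{Bil}.

The individual devices are not ours. Subtracting the linear stochastic part
goes back to \cite{BT}. Composing a Lipschitz deterministic solution map with
the stochastic convolution is familiar for reflected and reaction--diffusion
equations \cite{DP,Cer,Sal}. Cut-offs by a running space-time norm appear in
\cite{dBD}. The method of continuity is classical; for a nonlinear stochastic
use see \cite{HP}. The delay scheme is Tonelli's, and causal operators of
finite rank play a similar role in \cite{Pon}. Our tightness argument is the
flat concentration criterion of \cite{dA}. Passing to the limit in stochastic
integrals through step functions goes back to \cite{Sko}, and proofs of weak
existence without a representation theorem are given in \cite{HS,OS}. What we
contribute is Proposition~\ref{prop:det} and the reduction of the whole
theorem to it.

Section~\ref{sec:frame} contains the hypotheses and the main result. The
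cut-off problem is solved in Section~\ref{sec:cut}. Martingale and pathwise
solutions are constructed in Sections~\ref{sec:mart} and~\ref{sec:path}, and
Section~\ref{sec:ex} records the application to the primitive equations.
Section~\ref{sec:limit} identifies the limit found in Section~\ref{sec:mart},
and Section~\ref{sec:app} proves the standard linear estimates.

\section{Mathematical Framework}\label{sec:frame}

\subsection{Spaces and Operators}

Let $V\subset H$ be separable Hilbert spaces with dense and compact
embedding. Their inner products and norms are $((\cdot,\cdot))$, $\|\cdot\|$
and $(\cdot,\cdot)$, $|\cdot|$ respectively. Let $A$ be the positive
self-adjoint operator in $H$ with $(Au,v)=((u,v))$, so that $V=D(A^{1/2})$
and $\|u\|^2\le|u|\,|Au|$. It has an orthonormal basis of eigenvectors
$\varphi_k$, with eigenvalues $0<\lambda_k\uparrow\infty$. We write $P_m$ for
the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_m$.
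Solutions will have their paths in the Banach spaces
\[
  \Es_T=C([0,T];V)\cap L^2(0,T;D(A)),
\]
normed by $[\,\cdot\,]_T$, where
\[
  [u]_t^2=\sup_{s\le t}\|u(s)\|^2+\int_0^t|Au|^2\,ds .
\]

We assume that $B:D(A)\times D(A)\to H$ is bilinear and satisfies
\begin{equation}\label{eq:B}
  |B(u,v)|\le c_0\|u\|^{1/2}|Au|^{1/2}\|v\|^{1/2}|Av|^{1/2},
\end{equation}
and we abbreviate $B(u,u)$ to $B(u)$. Let $\mathfrak U$ be a separable
Hilbert space with orthonormal basis $\{e_k\}$. For a Hilbert--Schmidt
operator $g\in L_2(\mathfrak U,V)$ we put $g_k=ge_k$ and
$\|g\|^2=\sum_k\|g_k\|^2$. The maps $F:[0,\infty)\times V\to H$ and
$\sigma:[0,\infty)\times V\to L_2(\mathfrak U,V)$ are assumed to be Borel,
continuous in the second variable, and such that
\begin{equation}\label{eq:growth}
  |F(t,u)|\le f_0(t)+c_1\|u\|,\qquad \|\sigma(t,u)\|\le c_1(1+\|u\|),
\end{equation}
with $f_0\in L^2_{loc}([0,\infty))$. For pathwise solutions we also require
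\begin{equation}\label{eq:lip}
  |F(t,u)-F(t,v)|+\|\sigma(t,u)-\sigma(t,v)\|\le c_1\|u-v\|.
\end{equation}
The variable $t$ is omitted from now on.

\subsection{The Stochastic Setting}

A stochastic basis
$\mathcal S=(\Omega,\mathcal F,\{\mathcal F_t\},\Prb,W)$ consists of a
probability space, a complete right continuous filtration, and a sequence
$W=\{W_k\}$ of independent Brownian motions relative to this filtration. We
write $\int g\,dW=\sum_k\int g_k\,dW_k$. For a Hilbert space $X$, let
$\Ls_T(X)$ be the closed subspace of predictable elements of
$L^2(\Omega\times(0,T);X)$. The following well known facts about the linear
equation (cf.\ \cite{PR}) are proved in Section~\ref{sec:app}.

\begin{Lem}\label{lem:lin}
Let $x\in L^2(\Omega;V)$ be $\mathcal F_0$ measurable, $f\in\Ls_T(H)$ and
$g\in\Ls_T(L_2(\mathfrak U,V))$. There is a unique adapted process
$z=Z(x,f,g)$ with paths in $\Es_T$ such that
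\begin{equation}\label{eq:lin}
  z(t)+\int_0^tAz\,ds=x+\int_0^tf\,ds+\int_0^tg\,dW,\qquad t\le T.
\end{equation}
With an absolute constant $c$,
\begin{gather}
  \E[z]_t^2\le c\,\E\Big(\|x\|^2+\int_0^t(|f|^2+\|g\|^2)\,ds\Big),
  \label{eq:linE}\\
  \E\big(1\wedge[Z(0,0,g)]_T^2\big)
  \le c\,\E\Big(1\wedge\int_0^T\|g\|^2\,ds\Big).\label{eq:linP}
\end{gather}
For deterministic $f\in L^2(0,T;H)$, the function $Kf:=Z(0,f,0)$ satisfies
\begin{equation}\label{eq:K}
  [Kf]_t^2\le2\int_0^t|f|^2\,ds.
\end{equation}
\end{Lem}

Uniqueness here is a statement about single paths. If $y\in\Es_T$ and
$y(t)+\int_0^tAy\,ds=0$, then each coefficient $(y,\varphi_k)$ vanishes, and
so $y=0$.

\subsection{Solutions and the Main Result}

\begin{Def}\label{def:sol}
\mbox{}
\begin{itemize}
\item[(i)] Given $\mathcal S$ and an $\mathcal F_0$ measurable $U_0$, a
\emph{local pathwise solution} is a pair $(U,\tau)$ with the following
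properties. The time $\tau$ is a strictly positive stopping time,
$U(\cdot\wedge\tau)$ is a continuous adapted process in $V$,
$\E[U]^2_{t\wedge\tau}<\infty$ for all $t$, and, in $H$,
\[
  U(t\wedge\tau)+\int_0^{t\wedge\tau}(AU+B(U)+F(U))\,ds
  =U_0+\int_0^{t\wedge\tau}\sigma(U)\,dW,\qquad t\ge0.
\]
\item[(ii)] Given a law $\mu_0$ on $V$, a \emph{local martingale solution} is
a triple $(\mathcal S,U,\tau)$ such that $U=U(\cdot\wedge\tau)$, $U(0)$ has
law $\mu_0$, and $(U,\tau)$ is a local pathwise solution on $\mathcal S$.
\item[(iii)] A \emph{maximal pathwise solution} is a triple
$(U,\xi,\{\tau_n\})$ such that $U$ is predictable, the $\tau_n$ increase
strictly to $\xi$, each $(U,\tau_n)$ is a local pathwise solution, and
\begin{equation}\label{eq:blow}
  \sup_{t<\xi}\|U\|^2+\int_0^\xi|AU|^2\,ds=\infty
  \quad\text{a.s.\ on }\{\xi<\infty\}.
\end{equation}
\end{itemize}
\end{Def}

\begin{Thm}\label{thm:main}
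Assume \eqref{eq:B} and \eqref{eq:growth}.
\begin{itemize}
\item[(i)] If $\int_V\|u\|^2\,d\mu_0(u)<\infty$, then \eqref{eq:main} has a
local martingale solution with initial law $\mu_0$.
\item[(ii)] Assume also \eqref{eq:lip}. For every stochastic basis and every
$\mathcal F_0$ measurable $U_0\in L^2(\Omega;V)$, equation \eqref{eq:main}
has a maximal pathwise solution, and $\xi$ and $U|_{[0,\xi)}$ are unique.
Moreover, two local pathwise solutions $(U^1,\tau^1)$ and $(U^2,\tau^2)$
agree on $[0,\tau^1\wedge\tau^2]$, almost surely on $\{U^1(0)=U^2(0)\}$.
\end{itemize}
\end{Thm}

\begin{Rmk}
Theorem~\ref{thm:main} contains \cite[Theorem 2.1]{DGT}, since our hypotheses
follow from those made there. We do not need the cancellation
$\langle B(u,v),v\rangle=0$, the bound for $B$ in $V'$, or the conditions on
$\sigma$ in $H$ and in $D(A)$. In (i), two moments replace eight. The
stopping times that we construct are bounded, so our local solutions have
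$U(\cdot\wedge\tau)$ square integrable even for the supremum norm over all of
$[0,\infty)$.
\end{Rmk}

\section{The Cut-off Scheme}\label{sec:cut}

\subsection{The Deterministic Problem}

The expression $\|u\|^{1/2}|Au|^{1/2}$ in \eqref{eq:B} does not satisfy the
triangle inequality. We replace it by the largest seminorm below it,
\[
  p(u)=\inf\Big\{\sum_{i=1}^n\|u_i\|^{1/2}|Au_i|^{1/2}:\
  n\ge1,\ u_i\in D(A),\ u=\sum_{i=1}^nu_i\Big\}.
\]
This is the usual construction behind the interpolation space
$(V,D(A))_{1/2,1}$, see \cite{BL}, but we need nothing from that theory. The
trivial decomposition, and the bilinearity of $B$ with \eqref{eq:B}, give
\begin{equation}\label{eq:p}
  p(u)^2\le\|u\|\,|Au|,\qquad |B(u,v)|\le c_0\,p(u)\,p(v).
\end{equation}
In particular $p$ is continuous on $D(A)$. On $\Es_T$ we define the seminorms
\begin{equation}\label{eq:N}
  N_t(u)=\Big(\int_0^tp(u)^4\,ds\Big)^{1/4}\le[u]_t .
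\end{equation}
The function $t\mapsto N_t(u)$ is continuous and nondecreasing, and it starts
from zero whatever $u(0)$ is.

Fix a level $R>0$, let $\theta(r)=\min\{1,(R+1-r)^+\}$, and set
\[
  B_R(u)(t)=\theta(N_t(u))\,B(u(t)).
\]
Thus $B_R(u)=B(u)$ as long as $N_t(u)\le R$. By \eqref{eq:p},
\begin{equation}\label{eq:Bbound}
  \int_0^T|B_R(u)|^2\,dt
  \le c_0^2\int_0^Tp(u)^4\,\one_{\{N_t(u)\le R+1\}}\,dt\le c_0^2(R+1)^4 .
\end{equation}
We may therefore define $\Psi:\Es_T\to\Es_T$ by
\[
  \Psi(u)=u+KB_R(u).
\]
Note that $\Psi(0)=0$ and that $\Psi$ commutes with restriction to $[0,t]$.

\begin{Prop}\label{prop:det}
For all $R,T>0$ the map $\Psi$ is a bijection of $\Es_T$. There is $L\ge1$,
depending only on $R$ and $c_0$, such that
\begin{equation}\label{eq:inv}
  [u-v]_t\le L\,[\Psi(u)-\Psi(v)]_t,\qquad u,v\in\Es_T,\quad t\le T.
\end{equation}
\end{Prop}

\begin{proof}
Put $w=u-v$ and
\[
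  a(t)=p(u(t))\one_{\{N_t(u)\le R+1\}}+p(v(t))\one_{\{N_t(v)\le R+1\}},
  \qquad\text{so that}\quad\int_0^Ta^4\,dt\le16(R+1)^4 .
\]
Consider a time $t$ at which $N_t(u)\le N_t(v)$; the other case is symmetric.
At this time
\[
  B_R(u)-B_R(v)=\big(\theta(N_t(u))-\theta(N_t(v))\big)B(u)
  +\theta(N_t(v))\big(B(w,u)+B(v,w)\big).
\]
The first term vanishes unless $N_t(u)\le R+1$, and the second vanishes
unless both $N_t(u)$ and $N_t(v)$ are at most $R+1$. As $\theta$ is
$1$-Lipschitz, \eqref{eq:p} and \eqref{eq:N} bound the sum in $H$ by
$c_0a^2[w]_t+c_0\,a\,p(w)$. Using $p(w)^2\le\|w\|\,|Aw|$ and Young's
inequality we obtain
\[
  |B_R(u)-B_R(v)|^2\le\tfrac18|Aw|^2+c_2\,a^4[w]_t^2,
  \qquad c_2=2c_0^2+8c_0^4 .
\]
Hence, by \eqref{eq:K}, the map $G=KB_R$ satisfies
\begin{equation}\label{eq:G}
  [G(u)-G(v)]_t^2\le\tfrac14[w]_t^2+2c_2\int_0^ta^4[w]_s^2\,ds .
\end{equation}
In particular $G$ is globally Lipschitz on $\Es_T$, with a constant $\ell$
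that need not be small.

For $\gamma\in[0,1]$ let $\Psi_\gamma=I+\gamma G$. Since
$w=\Psi_\gamma(u)-\Psi_\gamma(v)-\gamma(G(u)-G(v))$, it follows from
\eqref{eq:G} that
\[
  [w]_t^2\le4[\Psi_\gamma(u)-\Psi_\gamma(v)]_t^2
  +8c_2\int_0^ta^4[w]_s^2\,ds .
\]
Gronwall's lemma now gives \eqref{eq:inv} for every $\Psi_\gamma$, with the
same constant $L=2\exp(64c_2(R+1)^4)$. So every $\Psi_\gamma$ is injective.

Suppose that $\Psi_\gamma$ is onto. Then $\Psi_\gamma^{-1}$ is $L$-Lipschitz,
and the equation $\Psi_{\gamma'}(u)=z$ can be written as
\[
  u=\Psi_\gamma^{-1}\big(z-(\gamma'-\gamma)G(u)\big).
\]
The right hand side is a contraction of $\Es_T$ if
$|\gamma'-\gamma|L\ell<1$, and then $\Psi_{\gamma'}$ is onto. Starting from
$\Psi_0=I$ we reach $\Psi_1=\Psi$ in finitely many steps.
\end{proof}

\subsection{The Fixed Point Formulation}

Fix $R,T>0$, a stochastic basis, and an $\mathcal F_0$ measurable
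$U_0\in L^2(\Omega;V)$. Below, $c$ denotes constants that may depend on $R$,
$T$ and the data, but not on $t\le T$ or on the indices $m,n$. For
$u\in\Ls_T(V)$ we define, path by path,
\[
  \Gamma(u)=\Psi^{-1}\big(Z(U_0,-F(u),\sigma(u))\big).
\]
The restriction of $\Gamma(u)$ to $[0,t]$ is a continuous function of the
restriction of $Z(U_0,-F(u),\sigma(u))$ to $[0,t]$. Thus $U=\Gamma(u)$ is a
continuous adapted process. By the definitions of $\Psi$, $K$ and $Z$ it
satisfies
\begin{equation}\label{eq:cut}
  U(t)+\int_0^t(AU+B_R(U)+F(u))\,ds=U_0+\int_0^t\sigma(u)\,dW .
\end{equation}
Combining \eqref{eq:inv} with \eqref{eq:linE} and \eqref{eq:growth} gives
\begin{gather}
  \E[\Gamma(u)]_t^2\le c\Big(1+\E\int_0^t\|u\|^2\,ds\Big),\label{eq:Ga}\\
  \E[\Gamma(u)-\Gamma(v)]_t^2
  \le c\,\E\int_0^t\big(|F(u)-F(v)|^2+\|\sigma(u)-\sigma(v)\|^2\big)\,ds .
  \label{eq:Gb}
\end{gather}
In particular $\Gamma$ maps $\Ls_T(V)$ into itself, and $\Gamma(u)$ on
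$[0,t]$ depends only on $u$ on $(0,t)$.

\begin{Lem}\label{lem:fix}
Suppose that $u=\Gamma(u)$ in $\Ls_T(V)$. Let $U=\Gamma(u)$ and
$\tau=T\wedge\inf\{t\le T:N_t(U)\ge R\}$. Then $(U,\tau)$ is a local pathwise
solution of \eqref{eq:main}.
\end{Lem}

\begin{proof}
The process $N_t(U)$ is continuous, adapted and zero at $t=0$, so $\tau$ is a
strictly positive stopping time. On $[0,\tau]$ we have $B_R(U)=B(U)$. The
claim follows from \eqref{eq:cut} and \eqref{eq:Ga}.
\end{proof}

\section{Local Existence of Martingale Solutions}\label{sec:mart}

Here we take $R=T=1$ and look for a fixed point of $\Gamma$ on some
stochastic basis. We start from any basis that carries an $\mathcal F_0$
measurable $U_0$ with law $\mu_0$.

\subsection{The Delay Approximation}

Let $Y=L^2(0,1;V)$. Given $m$, divide $(0,1]$ into the intervals
$I_j=((j-1)/m,j/m]$, and define $J_m:Y\to Y$ by
\[
  J_mu=0\ \text{ on }I_1,\qquad
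  J_mu=m\int_{I_j}P_mu\,ds\ \text{ on }I_{j+1},\quad1\le j<m .
\]
This operator has finite rank and maps $\Ls_1(V)$ into itself. By Jensen's
inequality $\int_0^t\|J_mu\|^2ds\le\int_0^t\|u\|^2ds$, and the same holds
with $|A\,\cdot\,|$ in place of $\|\cdot\|$. Also $J_mu\to u$ in $Y$. This is
clear for continuous $u$ and follows for all $u$ by density.

\begin{Lem}\label{lem:delay}
For each $n$ there is $u_n\in\Ls_1(V)$ such that $u_n=J_nU_n$, where
$U_n=\Gamma(u_n)$. Moreover $\sup_n\E[U_n]_1^2<\infty$, and
\[
  \varepsilon_m:=\sup_n\E\|U_n-J_mU_n\|_Y^2\to0\quad\text{as }m\to\infty.
\]
\end{Lem}

\begin{proof}
The process $J_n\Gamma(u)$ vanishes on $(0,1/n]$, and on $(0,(j+1)/n]$ it
depends only on $u$ on $(0,j/n]$. So the $n$-th iterate of $J_n\Gamma$ is a
constant map, and its value $u_n$ is a fixed point of $J_n\Gamma$. By
\eqref{eq:Ga} we have $\E[U_n]_t^2\le c(1+\int_0^t\E[U_n]_s^2\,ds)$, and
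Gronwall's lemma gives the uniform bound.

This bound, \eqref{eq:growth} and \eqref{eq:Bbound} show that the drift in
\eqref{eq:cut} is bounded in $\Ls_1(H)$ and that
$\E\|\sigma(u_n(t))\|^2\le c$. The Cauchy--Schwarz inequality and the It\^o
isometry then yield $\E|U_n(t)-U_n(s)|^2\le c|t-s|$. We use this on
$I_2,\dots,I_m$, and we use $\E|U_n(t)|^2\le c$ on $I_1$. Together with
$|(I-P_m)U_n|\le\lambda_m^{-1}|AU_n|$ we find that $y=U_n-J_mU_n$ satisfies
\[
  \E\int_0^1|y|^2\,dt\le c\,(m^{-1}+\lambda_m^{-2}),\qquad
  \E\int_0^1|Ay|^2\,dt\le c .
\]
Since $\|y\|^2\le|y|\,|Ay|$, we conclude that
$\varepsilon_m\le c\,(m^{-1}+\lambda_m^{-2})^{1/2}$.
\end{proof}

\subsection{Compactness}

We regard $(U_0,u_n,W)$ as a random element of the Polish space
\[
  \mathcal X=V\times Y\times C([0,\infty))^{\mathbb N}.
\]

\begin{Prop}\label{prop:comp}
There are a stochastic basis $\tilde{\mathcal S}$ with noise $\tilde W$, an
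$\tilde{\mathcal F}_0$ measurable $\tilde U_0$ with law $\mu_0$, and a
process $\tilde u\in\Ls_1(V)$ on this basis, such that along a subsequence
$(U_0,u_n,W)\to(\tilde U_0,\tilde u,\tilde W)$ in law on $\mathcal X$.
\end{Prop}

\begin{proof}
Choose $m_j$ with $\varepsilon_{m_j}\le4^{-j}$ and put
$\psi(u)=\|u\|_Y^2+\sum_{j\ge1}2^j\|u-J_{m_j}u\|_Y^2$. For each $j$ the set
$\{\psi\le r\}$ lies within distance $(2^{-j}r)^{1/2}$ of a bounded subset of
the finite dimensional range of $J_{m_j}$. It is therefore relatively compact
in $Y$. As $\sup_n\E\psi(U_n)<\infty$, Chebyshev's inequality shows that the
laws of the $U_n$ are tight on $Y$. By Prokhorov's theorem the laws of
$(U_0,U_n,W)$ converge along a subsequence to a probability measure
$\tilde\Prb$ on $\mathcal X$. The laws of $(U_0,u_n,W)$ have the same limit,
because $\E\|U_n-u_n\|_Y^2\le\varepsilon_n$.

Let $(\tilde U_0,\tilde u,\tilde W)$ be the coordinates on
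$(\mathcal X,\tilde\Prb)$. They give $\tilde U_0$ and $\tilde W$ the laws of
$U_0$ and $W$, and $\tilde\E\|\tilde u\|_Y^2<\infty$ by lower semicontinuity.
For each $t$, the past and the future increments,
\[
  \big(\tilde U_0,\ \one_{(0,t)}\tilde u,\ \tilde W(\cdot\wedge t)\big)
  \qquad\text{and}\qquad\tilde W(t+\cdot)-\tilde W(t),
\]
are continuous functions on $\mathcal X$. They are independent under the law
of each $(U_0,u_n,W)$, and independence is preserved by convergence in law.
So $\tilde W$ is a sequence of independent Brownian motions for the
filtration generated by the past, and hence for its usual augmentation
$\{\tilde{\mathcal F}_t\}$. Finally, the step processes $J_m\tilde u$ are
predictable and converge to $\tilde u$ in $L^2(\tilde\Prb;Y)$ by dominated
convergence. Thus $\tilde u\in\Ls_1(V)$.
\end{proof}

Proposition~\ref{prop:limit} below shows that $\tilde u$ is a fixed point of
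the map $\Gamma$ built on $\tilde{\mathcal S}$ and $\tilde U_0$.
Lemma~\ref{lem:fix} then provides $(U,\tau)$, and
$(\tilde{\mathcal S},U(\cdot\wedge\tau),\tau)$ is the solution required in
Theorem~\ref{thm:main}(i).

\section{Pathwise Solutions}\label{sec:path}

In this section the basis is fixed and \eqref{eq:lip} holds. Nothing from
Section~\ref{sec:mart} is used.

\subsection{Pathwise Uniqueness}

\begin{Prop}\label{prop:uniq}
Two local pathwise solutions $(U^1,\tau^1)$ and $(U^2,\tau^2)$ agree on
$[0,\tau^1\wedge\tau^2]$, almost surely on $\Omega_0=\{U^1(0)=U^2(0)\}$.
\end{Prop}

\begin{proof}
Let $\tau=\tau^1\wedge\tau^2$, fix $R=T>0$, and put
\[
  \rho=\tau\wedge R\wedge
  \inf\{t:N_{t\wedge\tau}(U^1)+N_{t\wedge\tau}(U^2)\ge R\},
  \qquad\chi=\one_{\Omega_0}\one_{\{t\le\rho\}},
\]
\[
  z=Z\big(0,\,-\chi(F(U^1)-F(U^2)),\,\chi(\sigma(U^1)-\sigma(U^2))\big).
\]
On $[0,\rho]$ we have $B_R(U^i)=B(U^i)$. Hence, for almost every
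$\omega\in\Omega_0$, the paths $\Psi(U^1)-\Psi(U^2)$ and $z$ solve the same
linear equation \eqref{eq:lin} on $[0,\rho]$, and so they coincide there. We
apply \eqref{eq:inv} in $\Es_{\rho(\omega)}$, and then \eqref{eq:linE} and
\eqref{eq:lip}. For the bounded function
$\phi(t)=\E\,\one_{\Omega_0}[U^1-U^2]^2_{t\wedge\rho}$ this gives
\[
  \phi(t)\le L^2\,\E[z]_t^2\le c\int_0^t\phi(s)\,ds,\qquad t\le R .
\]
Therefore $\phi=0$. It remains to note that $\rho\uparrow\tau$ as
$R\to\infty$.
\end{proof}

\subsection{The Maximal Solution}

By \eqref{eq:Gb} and \eqref{eq:lip}, for any $R$ and $T$ there is $c>0$ with
\[
  \E\|\Gamma(u)(t)-\Gamma(v)(t)\|^2\le c\,\E\int_0^t\|u-v\|^2\,ds .
\]
Multiply by $e^{-2ct}$ and integrate. The result says that $\Gamma$ is a
contraction of $\Ls_T(V)$, with ratio $2^{-1/2}$, for the equivalent norm
$(\E\int_0^Te^{-2ct}\|u\|^2dt)^{1/2}$. Let $U^n$ be its fixed point for
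$R=T=n$. By Lemma~\ref{lem:fix}, $(U^n,\tau_n)$ is a local pathwise solution,
where
\[
  \tau_n=n\wedge\inf\{t\le n:N_t(U^n)\ge n\}.
\]

By Proposition~\ref{prop:uniq}, $U^n=U^{n+1}$ up to the time
$s=\tau_n\wedge\tau_{n+1}$. Thus $s\le n$ and $N_s(U^{n+1})\le n$, which
forces $s<\tau_{n+1}$. This means that $\tau_n<\tau_{n+1}$. Define
\[
  \xi=\lim_n\tau_n,\qquad U=\lim_n\one_{[0,\tau_n]}U^n .
\]
The process $U$ is predictable and equals $U^n$ on $[0,\tau_n]$. If
$\xi<\infty$, then for all $n>\xi$ we have $\tau_n<n$, and so
$[U]_{\tau_n}\ge N_{\tau_n}(U)=n$. This is \eqref{eq:blow}, and
$(U,\xi,\{\tau_n\})$ is a maximal pathwise solution.

Let $(U',\xi',\{\tau_n'\})$ be another one. By Proposition~\ref{prop:uniq},
$U=U'$ on $[0,\xi\wedge\xi')$. On the event $\{\xi<\xi'\}$ the time $\xi$ is
finite and smaller than some $\tau_n'$, so that
$\sup_{t<\xi}[U]_t=[U']_\xi<\infty$. By \eqref{eq:blow} this event is null.
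By symmetry $\xi=\xi'$ almost surely, and Theorem~\ref{thm:main}(ii) is
proved.

\begin{Rmk}
The proof gives $\int_0^\xi p(U)^4\,dt=\infty$ on $\{\xi<\infty\}$, a
criterion of Serrin type which implies \eqref{eq:blow}. One may also announce
the blow-up by levels of the energy, a possibility mentioned in the
definitions of \cite{DGT}. Let
$\tau_n''=\inf\{t<\xi:[U]_t^2\ge\|U_0\|^2+n\}$. On $\{\xi<\infty\}$ this
level is reached before $\xi$, by \eqref{eq:blow}. Hence, almost surely,
$t\wedge\tau_n''\le\tau_k$ for large $k$, and $(U,\tau_n'')$ is a local
pathwise solution. The shift by $\|U_0\|^2$ is needed because
$[U]_0=\|U_0\|$.
\end{Rmk}

\section{Example: The Primitive Equations}\label{sec:ex}

For the primitive equations of the ocean on a cylinder
$\mathcal M_0\times(-h,0)$, the unknown $U$ consists of the horizontal
velocity $\mathbf v$, the temperature and the salinity. The spaces $H$ and
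$V$ are closed subspaces of $L^2$ and $H^1$, and $A$ collects the viscous and
diffusive terms. With $P_H$ the orthogonal projection onto $H$,
\[
  B(U,U^\sharp)=P_H\Big((\mathbf v\cdot\nabla)U^\sharp
  +\Big(\int_z^0\nabla\cdot\mathbf v\,d\bar z\Big)\partial_zU^\sharp\Big).
\]
We refer to \cite[Section 6]{DGT} and \cite{PTZ} for the boundary conditions
and for the estimate \eqref{eq:B} in this setting. The Coriolis and buoyancy
terms form a bounded linear map from $V$ to $H$. Hence $F$ satisfies
\eqref{eq:growth} and \eqref{eq:lip} as soon as the external forces are in
$L^2_{loc}([0,\infty);L^2)$. Theorem~\ref{thm:main} therefore recovers
\cite[Theorem 6.1]{DGT}. It does so for data with a finite second moment in
$V$, and with conditions on $\sigma$ in $V$ only.

\section{The Passage to the Limit}\label{sec:limit}

We return to the setting of Section~\ref{sec:mart}. Let $\tilde\Gamma$ be the
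map $\Gamma$ associated with $\tilde{\mathcal S}$ and $\tilde U_0$.

\begin{Prop}\label{prop:limit}
The process $\tilde u$ of Proposition~\ref{prop:comp} satisfies
$\tilde u=\tilde\Gamma(\tilde u)$.
\end{Prop}

\begin{proof}
We approximate $\Gamma$ by continuous functions on $\mathcal X$ that do not
depend on the stochastic basis. Identify
$\mathbf Y=L^2(0,1;L_2(\mathfrak U,V))$ with $\ell^2(Y)$, and for
$g\in\mathbf Y$ set $J_mg=(J_mg_1,\dots,J_mg_m,0,0,\dots)$. Then $J_m$ has
norm at most one on $\mathbf Y$, and $J_mg\to g$. The maps $u\mapsto F(u)$
and $u\mapsto\sigma(u)$ are continuous from $Y$ to $L^2(0,1;H)$ and
$\mathbf Y$ respectively. This follows from \eqref{eq:growth} and dominated
convergence along subsequences. So the functions
\[
  r_m(u)=1\wedge\|\sigma(u)-J_m\sigma(u)\|^2_{\mathbf Y}
\]
are bounded and continuous on $Y$, and they tend to zero pointwise.

For $(x,u,\beta)\in\mathcal X$ let
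\[
  M(t)=\sum_{k\le m}\int_0^tJ_m\sigma_k(u)\,d\beta_k,\qquad
  \Gamma_m(x,u,\beta)=\Psi^{-1}\big(Z(x,0,0)+M-K(F(u)+AM)\big).
\]
The integrands in $M$ are step functions with values in $P_mH$. Thus $M$ is a
finite sum, and it depends continuously on $(u,\beta)$ as an element of
$C([0,1];D(A))$. By Lemma~\ref{lem:lin} with deterministic data and
Proposition~\ref{prop:det}, $\Gamma_m:\mathcal X\to\Es_1\subset Y$ is
continuous.

On any stochastic basis, if $u\in\Ls_1(V)$ and $(x,\beta)=(U_0,W)$, then $M$
is the It\^o integral of $J_m\sigma(u)$. Substitution in \eqref{eq:lin} shows
that
\[
  \Gamma_m(U_0,u,W)=\Psi^{-1}\big(Z(U_0,-F(u),J_m\sigma(u))\big).
\]
Write $d(u,v)=1\wedge\|u-v\|_Y$. From \eqref{eq:inv} and \eqref{eq:linP} we
deduce, with $c$ independent of the basis, that
\begin{equation}\label{eq:approx}
  \E\,d\big(\Gamma(u),\Gamma_m(U_0,u,W)\big)\le c\,\big(\E\,r_m(u)\big)^{1/2}.
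\end{equation}

Take $u=u_n$ in \eqref{eq:approx}. Since
$\E\|u_n-\Gamma(u_n)\|_Y^2\le\varepsilon_n$, we get
\[
  \E\,d\big(u_n,\Gamma_m(U_0,u_n,W)\big)
  \le\varepsilon_n^{1/2}+c\,\big(\E\,r_m(u_n)\big)^{1/2}.
\]
Both expectations are integrals of bounded continuous functions of
$(U_0,u_n,W)$. We may therefore let $n\to\infty$ along the subsequence of
Proposition~\ref{prop:comp}, with $m$ fixed. Combining the result with
\eqref{eq:approx} on $\tilde{\mathcal S}$, we arrive at
\[
  \tilde\E\,d\big(\tilde u,\tilde\Gamma(\tilde u)\big)
  \le2c\,\big(\tilde\E\,r_m(\tilde u)\big)^{1/2}.
\]
The right hand side tends to zero as $m\to\infty$, by dominated convergence.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Appendix: Proof of the Linear Estimates}\label{sec:app}

We prove Lemma~\ref{lem:lin}, whose uniqueness assertion was checked after
its statement. Suppose first that $x$, $f$ and all the $g_k$ take their
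values in $P_mH$. Then \eqref{eq:lin} is a linear equation in finite
dimensions, and it has an adapted solution with $\E[z]_T^2<\infty$. It\^o's
formula for $\|z\|^2$ and the inequality $2(f,Az)\le|f|^2+|Az|^2$ give
\[
  \|z(t)\|^2+\int_0^t|Az|^2\,ds\le\|x\|^2+\int_0^t(|f|^2+\|g\|^2)\,ds
  +2\sum_k\int_0^t((z,g_k))\,dW_k .
\]
When $x=0$ and $g=0$ this yields \eqref{eq:K}. In general, by the
Burkholder--Davis--Gundy and Young inequalities,
\[
  \E\sup_{s\le t}\Big|\sum_k\int_0^s((z,g_k))\,dW_k\Big|
  \le c\,\E\Big([z]_t\Big(\int_0^t\|g\|^2\,ds\Big)^{1/2}\Big)
  \le\frac18\,\E[z]_t^2+c\,\E\int_0^t\|g\|^2\,ds,
\]
and \eqref{eq:linE} follows, with a constant independent of $m$. For general
data, \eqref{eq:linE} shows that the solutions with data $(P_mx,P_mf,P_mg)$
form a Cauchy sequence in $L^2(\Omega;\Es_T)$. The limit is adapted, solves
\eqref{eq:lin}, and inherits \eqref{eq:linE} and \eqref{eq:K}.

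For \eqref{eq:linP}, let $Q=\int_0^T\|g\|^2ds$ and
$\rho=T\wedge\inf\{t\le T:\int_0^t\|g\|^2ds\ge1\}$. On $\{Q<1\}$ we have
$\rho=T$. There the stochastic integrals of $g$ and of $\one_{[0,\rho]}g$
agree, and so do $Z(0,0,g)$ and $Z(0,0,\one_{[0,\rho]}g)$. Hence, by
\eqref{eq:linE},
\[
  \E\big(1\wedge[Z(0,0,g)]_T^2\big)
  \le\Prb(Q\ge1)+c\,\E\int_0^\rho\|g\|^2\,ds\le(1+c)\,\E(1\wedge Q).
\]
The proof of Lemma~\ref{lem:lin} is complete.

\end{document}
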